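\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}
\newcommand{\LL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\sS}{\mathsf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSh}{\mathrm{PSh}}
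\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Loop coproduct in families \& higher torsion]{The loop coproduct in families and the trace of higher Whitehead torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a fibre homotopy equivalence between two bundles of compact manifolds. We construct the Goresky--Hingston coproduct as a map of parametrized spectra, and show that the failure of $f$ to respect it is Chas--Sullivan multiplication with a fibrewise fixed-point invariant $RT(f)$. For smooth or PL bundles we identify $RT(f)$ with the $\THH$ trace of the higher Whitehead torsion of $f$. This proves three conjectures of Kenigsberg and Porcelli, one of them after a necessary correction, and removes the hypothesis $\pi_2=0$ from their comparison with Whitehead torsion. The coproduct detects the whole trace when the fibre has a circle factor, and none of it when the fibre is a closed hyperbolic manifold of dimension at least three.
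\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic operations of string topology live on the free loop space $\LL M$ of a compact manifold. The Chas--Sullivan product \cite{CS} joins loops that start at the same point. The Goresky--Hingston coproduct \cite{GH} cuts a loop whenever it returns to its starting point. Kenigsberg and Porcelli \cite{KP} realise the coproduct as a map of spectra
\[
\Delta\colon \Sigma\cR(M)\to\Lambda(M)\wedge\Lambda(M).
\]
Here $\Lambda(X)=\Sigma^\infty\LL X/X$, and $\cR(X)$ is the spectrum of sections of the fibrewise suspension spectrum of $\LL X\to X$. Atiyah duality identifies $\cR(M)$ with their $\LL M^{-TM}/\partial\LL M^{-TM}$.

The source and target of $\Delta$ are homotopy invariants of $M$, but Naef \cite{Naef} discovered that $\Delta$ is not. The defect of a single homotopy equivalence has since been computed in three ways. For closed manifolds, Naef and Safronov \cite{NS} express it through the trace of the Whitehead torsion, and Wahl \cite{Wahl} through an intersection class. For manifolds with boundary, Kenigsberg and Porcelli express it through a fixed-point class $[T]$. Using \cite{GN}, they identify the homology class of $[T]$ with the trace of the torsion when $\pi_2=0$.

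The classical Whitehead group is $\pi_1$ of the Whitehead spectrum, whose higher homotopy groups govern families of manifolds. Conjectures 1.8--1.10 of \cite{KP} predict that the formula for the defect extends to a fibre homotopy equivalence from a smooth bundle of closed manifolds to a trivial bundle, and that the class in it is the trace of higher torsion. We prove this, without assuming that the fibres are closed or that either bundle is trivial.

We work with \emph{families} $E\to B$ (Section~\ref{sec:families}). These include all bundles of compact topological manifolds over a locally finite polyhedron. To a family we attach a map $\Delta^E$ of spectra parametrized over $B$, given on each fibre by the formula of \cite{KP}. A fibre homotopy equivalence $f\colon E\to E'$ induces an equivalence $f_!\colon\cR(E_b)\to\cR(E'_b)$. The fixed points of a deformation retraction of its mapping cylinder define operations $\Xi_l,\Xi_r$ and a class
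\[
RT(f)\in\pi_1\Gamma\bigl(B;\Lambda(E'_b)\bigr).
\]
Write $T_{diag}$ for the image of a class $T$ under $\gamma\mapsto(\gamma,\bar\gamma)$, and $[E']$ for the fibrewise fundamental class. Let $\mu_l,\mu_r$ be the Chas--Sullivan products of $E'_b\times E'_b$.

\begin{theorem}\label{thm:defect}
Let $f\colon E\to E'$ be a fibre homotopy equivalence of families over $B$. There are homotopies of maps of parametrized spectra
\begin{gather*}
\Delta^{E'}\circ f_!-(f\wedge f)\circ\Delta^E\simeq\Xi_r-\Xi_l,\\
\Xi_r\simeq\mu_r\bigl(RT(f)_{diag},[E']\times f_!(\cdot)\bigr),\qquad
\Xi_l\simeq\mu_l\bigl(f_!(\cdot)\times[E'],RT(f)_{diag}\bigr).
\end{gather*}
\end{theorem}

This proves \cite[Conjectures 1.8 and 1.9]{KP}, with one change. There the product $\mu_r$ is taken with the opposite antidiagonal $\gamma\mapsto(\bar\gamma,\gamma)$. Remark~\ref{rem:correction} shows that the change is needed, even when $B$ is a point.

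Most of the work goes into identifying $RT(f)$. Let $\Wh(X)$ be the PL Whitehead spectrum. If the families are PL, for example smooth bundles, then $f$ has a higher Whitehead torsion $\tau(f)\in\pi_1\Gamma(B;\Wh(E'_b))$. The Dennis trace to $\THH$ induces a map $\tr\colon\Wh(X)\to\Lambda(X)$.

\begin{theorem}\label{thm:trace}
For every fibre homotopy equivalence $f$ of PL families, $RT(f)=\tr\tau(f)$.
\end{theorem}

Together the two theorems give our main result.

\begin{theorem}\label{thm:main}
Let $f\colon E\to E'$ be a fibre homotopy equivalence between smooth or PL bundles of compact manifolds, with any boundaries and of any dimensions. Then
\[
\Delta^{E'}\circ f_!-(f\wedge f)\circ\Delta^E\simeq
\mu_r\bigl(\tr\tau(f)_{diag},[E']\times f_!(\cdot)\bigr)-\mu_l\bigl(f_!(\cdot)\times[E'],\tr\tau(f)_{diag}\bigr).
\]
\end{theorem}

The universal case of Theorem~\ref{thm:trace} is \cite[Conjecture 1.10]{KP}. Let $\cH(M)$ be the stable space of smooth $h$-cobordisms on $M$.

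\begin{corollary}\label{cor:square}
For every compact connected smooth manifold $M$, the invariant $RT$ defines a map on $\cH(M)$ which makes the following square commute up to homotopy:
\[
\begin{tikzcd}
\Omega^{\infty+1}K(\Sigma^\infty_+\Omega M)\arrow[r]\arrow[d,"\Omega\tr"']&\cH(M)\arrow[d,"RT"]\\
\Omega^{\infty+1}\THH(\Sigma^\infty_+\Omega M)\arrow[r]&\Omega^{\infty+1}\Lambda(M).
\end{tikzcd}
\]
The top arrow is the connecting map of Waldhausen's fibre sequence. The same holds when $M$ varies in a bundle.
\end{corollary}

When $B$ is a point, Theorem~\ref{thm:trace} shows that the obstruction classes of \cite{KP} and \cite{NS} agree.

\begin{corollary}\label{cor:point}
For every homotopy equivalence $f\colon N\to Z$ of compact smooth manifolds, $[T]=\tr\tau(f)$ in $\pi_1^{st}(\LL Z,Z)$. No assumption on $\pi_2$ is needed.
\end{corollary}

Lastly we ask how much of the trace the coproduct sees. Say that $f$ \emph{respects the coproduct} if the defect in Theorem~\ref{thm:defect} is null.

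\begin{theorem}\label{thm:converse}
Let $M$ be a compact connected manifold, and consider fibre homotopy equivalences $f\colon E\to M\times B$.
\begin{enumerate}[(i)]
\item Suppose that some loop of self-maps of $M$, based at the identity, has orbits of infinite order in $H_1(M;\bZ)$; for example, $M=M_0\times S^1$. If $B$ is compact, then $f$ respects the coproduct if and only if $RT(f)=0$.
\item If $M$ is closed and hyperbolic of dimension at least $3$, then every $f$ respects the coproduct. Nevertheless $RT(f)\neq0$ for some smooth bundle $E$ over $S^1$.
\item If $M=S^3$, then for every $j\geq1$ there are a smooth bundle $E$ over $S^{2j+2}$ and an $f$ which does not respect the coproduct, even rationally.
\end{enumerate}
\end{theorem}

Part (iii) contrasts with the rational homotopy invariance of the coproduct of a single simply connected manifold \cite{RW}. Related non-invariance in families appears in \cite{NW}; see also the introduction of \cite{NSt}.

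\begin{remark}
The explicit formulas below are those of \cite{KP}, written fibrewise in the manner of Dold's fixed-point index \cite{Dold}. Two ideas come from Naef and Safronov \cite{NS}. One is that the coproduct is determined by a trivialisation of the $\THH$ Euler characteristic modulo constant loops. The other is that two such trivialisations can be compared on open stars. They carry this out for one closed manifold with one triangulation. In a bundle the triangulation of the fibre changes by simple maps, and the comparison must be coherent for these changes and compatible with Waldhausen's construction. This is the content of Section~\ref{sec:torsion}. For the relation between $\THH$ traces and fixed-point invariants, see also \cite{LM,CP}.
\end{remark}

\subsection{Generalisations}
We do not compare $RT$ with Wahl's class. We also do not address the naturality of the homotopy in Corollary~\ref{cor:square} for non-invertible maps of $M$. For topological bundles without a PL structure, Theorem~\ref{thm:defect} holds, but we do not compare $RT$ with the torsion of \cite{DWW,Steimle}.

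\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:formal} attaches a coproduct to any trivialisation of the Euler characteristic, and Section~\ref{sec:coproduct} shows that the geometric coproduct arises in this way. Theorem~\ref{thm:defect} is proved in Section~\ref{sec:defect}, Theorem~\ref{thm:trace} and its corollaries in Section~\ref{sec:torsion}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parametrized spectra}
We work in $\infty$-categories, and regard spaces as $\infty$-groupoids. Put $\bS[Z]=\Sigma^\infty_+Z$, and let $\bS[Z,A]$ be the cofibre of $\bS[A]\to\bS[Z]$. A parametrized spectrum on $X$ is a functor $\cE\colon X\to\Sp$. Its limit is $\Gamma(X;\cE)$ and its colimit is $C(X;\cE)$. Evaluation of sections gives the cap product
\[
\cap\colon\Gamma(X;\cE)\wedge C(X;\cW)\to C(X;\cE\wedge\cW).
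\]

A pair $(Z,A)$ with a map $Z\to X$ gives a parametrized spectrum $\bS_X[Z,A]$, formed from the homotopy fibres. Its colimit is $\bS[Z,A]$. Its pullback along a fibration is represented by the strict pullback of the pair. Using evaluation at $0$, put $\bL=\bS_X[\LL X]$ and $\overline\bL=\bS_X[\LL X,X]$. Thus $\cR(X)=\Gamma(X;\bL)$ and $\Lambda(X)=C(X;\overline\bL)$.

Paths are concatenated from left to right, $\bar\gamma$ is the reverse of $\gamma$, and $[y,x]$ is the straight segment from $y$ to $x$.

\begin{lemma}\label{lem:local}
Let $T_1,T_2\colon\cI\to\Sp$ be functors. Suppose that $T_1$ is left Kan extended from a full subcategory on which $T_2$ vanishes. Then every natural map $T_1\to T_2$ has a contractible space of nullhomotopies.
\end{lemma}

\begin{proof}
By adjunction, the spectrum of natural maps can be computed on the subcategory, where it is zero.
\end{proof}

\subsection{Families}\label{sec:families}
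Let $B$ be a locally finite polyhedron. A \emph{family} is a proper Hurewicz fibration $p\colon E\to B$ whose total space over each compact subpolyhedron is a Euclidean neighbourhood retract (ENR). It is a \emph{PL family} if $p$ is a PL map of polyhedra. Bundles of compact manifolds are families, and so are fibrewise mapping cylinders of maps of families. Smooth bundles become PL families by Whitehead triangulation.

For compact $B$, \emph{embedding data} consist of an embedding $E\subset\R^L\times B$ over $B$, an open neighbourhood $N$ of $E$, and a retraction $r\colon N\to E$ over $B$. Such data exist \cite{Dold}. Indeed, choose an embedding and any neighbourhood retraction $r_0$. Near $E$, the map $pr_0$ is homotopic to the projection relative to $E$. Lifting this homotopy so that it is stationary on $E$ deforms $r_0$ to $r$.

Here $\R^L$ may be any finite-dimensional real vector space, and $\Sigma^{-L}$ is desuspension by its one-point compactification. Differences and segments are always formed in a single fibre.

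\subsection{Incidence maps}
Let $(Z,A)$ be a pair and $\xi\colon Z\to\R^L$ a map with no zeros on $A$. Let $\ell\colon O\to W$ be a map defined on an open neighbourhood of the \emph{incidence locus} $Z_0=\xi^{-1}(0)$. Define $\langle\xi,\ell\rangle$ to be the composite
\[
\Sigma^{-L}\bS[Z,A]\to\Sigma^{-L}\bS[Z,Z\setminus Z_0]\simeq\Sigma^{-L}\bS[O,O\setminus Z_0]
\xrightarrow{(\xi,\ell)}\Sigma^{-L}\bS[\R^L,\R^L\setminus0]\wedge\bS[W]=\bS[W].
\]
It is natural in all the data and is unchanged when $O$ shrinks. If $\ell$ is a map over a space $X$, then $\langle\xi,\ell\rangle$ is a map of parametrized spectra on $X$. This is our notation for the formulas with an incidence condition in \cite{KP}.

Suppose that $W$ is the space of loops in the fibres of a family, and that $\ell$ is a constant loop at every point of $Z_0$. Near $Z_0$ the loops contract by
\begin{equation}\label{eq:contract}
(u,s)\mapsto r\bigl((1-u)\ell(s)+u\,\ell(0)\bigr).
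\end{equation}
This gives the \emph{standard nullhomotopy} of $\langle\xi,\ell\rangle$ modulo constant loops. Any two contractions that are stationary on constant loops are homotopic near them, by linear interpolation followed by $r$. So the choice of contraction does not matter.

\section{Pairings and the formal coproduct}\label{sec:formal}

\subsection{Pairings}
We need Euler characteristics of spaces and of posets, so we treat both at once. For a small $\infty$-category $J$, put $\PSh(J)=\mathrm{Fun}(J^{\op},\Sp)$ and
\[
\THH(J)=\int^{x\in J}\bS[J(x,x)].
\]
This is the suspension spectrum of the cyclic nerve. The Yoneda embedding identifies it with $\THH$ of the category $\PSh(J)^\omega$ of compact objects. Let $\Lambda(J)$ be the cofibre of the map $\bS[J^\simeq]\to\THH(J)$ given by identity morphisms. For a space this is the spectrum $\Lambda$ already defined. For a poset every cyclic chain is constant, so
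\begin{equation}\label{eq:poset}
\Lambda(J)=0\quad\text{if $J$ is a poset.}
\end{equation}

\begin{definition}
A \emph{pairing} on $J$ is a functor $d\colon J\to\Sp$ together with a map $\eps\colon d(x)\to\bS[J(y,x)]$, natural in $(y,x)\in J^{\op}\times J$. A \emph{morphism} of pairings consists of a functor $\phi\colon J\to J'$, a map $d\to\phi^*d'$, and a natural homotopy between the two resulting maps $d(x)\to\bS[J'(\phi y,\phi x)]$.
\end{definition}

A pairing has an \emph{index} and a \emph{degree}:
\[
\ind\colon\colim d=\int^xd(x)\to\THH(J),\qquad
\deg\colon\colim d\to\lim_y\colim_x\bS[J(y,x)]=\lim_{J^{\op}}\bS.
\]
A \emph{unit} is a lift $\eta$ of $1$ along $\deg$.

Call $J$ \emph{compact} if the constant presheaf $\bS$ is compact. Finite posets and compact ENRs are examples. For such $J$, the \emph{universal pairing} $D_J(x)=\lim_y\bS[J(y,x)]$ has invertible degree, so it has a unique unit $\eta$. Put $\chi(J)=\ind(\eta)$. We also write $\chi(J)$ for its image in $\Lambda(J)$.

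\begin{lemma}\label{lem:universal}
Let $i\mapsto J_i$ be a diagram of compact categories and cofinal functors.
\begin{enumerate}[(a)]
\item The universal pairings form a diagram over it, and any diagram of unital pairings over it has a unique map to this one, up to contractible choice. In particular $\ind(\eta_i)\simeq\chi(J_i)$, naturally in $i$ and in the unital pairings.
\item Naturally in $i$, $\chi(J_i)$ is the Dennis trace of the class of $\bS$ in $K(\PSh(J_i)^\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A morphism from $(J,d,\eps)$ to the universal pairing on $J'$, over $\phi$, is a natural lift of the map $d(x)\to\lim_y\bS[J'(\phi y,\phi x)]$ along the restriction
\[
D_{J'}(\phi x)\to\lim_y\bS[J'(\phi y,\phi x)].
\]
If $\phi$ is cofinal, this restriction is an equivalence, so the space of such morphisms is contractible. Thus universal pairings are relatively terminal over cofinal functors. The map induced on colimits is $\deg$, so it carries a unit to the unit.

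(b) Let $h_x$ be the representable presheaf. Then $D_J(x)=\Hom(\bS,h_x)$ and $\Hom(h_y,\bS)=\bS$, and $\eps$ is composition. Composing in the two orders gives maps
\[
\Hom(\bS,\bS)\xleftarrow{\ \deg\ }\int^x\Hom(\bS,h_x)\wedge\Hom(h_x,\bS)\xrightarrow{\ \ind\ }\THH(J).
\]
The two composites to $\THH(\PSh(J)^\omega)$ are homotopic by the Dennis--Waldhausen Morita argument \cite[Section 6]{BM}. This homotopy is natural for exact functors preserving $\bS$ and the representables, and $\phi_!$ is such a functor when $\phi$ is cofinal. The Dennis trace of an object is the image of its identity morphism, which proves (b).
\end{proof}

\subsection{The coproduct of a trivialisation}\label{sec:formalcop}
Let $X$ be a space which is compact in the above sense, and let $(d,\eps,\eta)$ be a unital pairing on it. For $t\in[0,1]$, pull $\eps$ back along $\gamma\mapsto(y,x)=(\gamma(t),\gamma(0))$. This gives a map
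\[
C(X;\bL\wedge d)\to\bS\bigl[\{(\gamma,\omega):\gamma\in\LL X,\ \omega\text{ a path from }\gamma(t)\text{ to }\gamma(0)\}\bigr].
\]
Precompose with $\cdot\cap\eta$, and postcompose with $(\gamma,\omega)\mapsto(\gamma|_{[0,t]}\,\omega,\ \bar\omega\,\gamma|_{[t,1]})$. We obtain a homotopy
\[
\kappa_t\colon\cR(X)\to\Lambda(X)\wedge\Lambda(X),\qquad t\in[0,1].
\]

The formulas $c_r(\gamma,\omega)=(\omega,\bar\omega\gamma)$ and $c_l(\gamma,\omega)=(\gamma\omega,\bar\omega)$ define maps from $C(X;\bL\wedge\overline\bL)$ to $\Lambda(X)\wedge\Lambda(X)$. Put
\[
m_r(a,T)=c_r(a\cap T),\qquad m_l(a,T)=c_l(a\cap T).
\]
These are maps $\cR(X)\wedge\Lambda(X)\to\Lambda(X)\wedge\Lambda(X)$. At $t=0$ and $t=1$, the pullback of $\eps$ is the smash product of $\id_\bL$ with the restriction $d\to\bL$ of $\eps$ to the diagonal. The colimit of that restriction is $\ind$. By naturality of the cap product,
\[
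\kappa_0=m_r(\cdot,\chi(X)),\qquad\kappa_1=m_l(\cdot,\chi(X)).
\]
All of this is natural in the unital pairing. By Lemma~\ref{lem:universal}, it therefore depends only on $X$, and is natural for equivalences.

\begin{lemma}\label{lem:products}
$m_l(a,T)\simeq\mu_l(a\times[X],T_{diag})$ and $m_r(a,T)\simeq\mu_r(T_{diag},[X]\times a)$.
\end{lemma}

\begin{proof}
The products of \cite[Section 4]{KP} are obtained by pulling a pairing back along $\LL X\times\LL X\to X\times X$ and concatenating; the pairing is the one in Section~\ref{sec:dom} below. For the universal pairing, this pullback evaluates a section at a point. So the products are the cap product followed by concatenation, and we take this as their definition when $X$ is not a smooth manifold. The fundamental class $[X]\in\cR(X)$ is the section by constant loops. Multiplying $(\omega,\bar\omega)$ on the left by $(\gamma,\mathrm{const})$ gives $c_l$. Multiplying it on the right by $(\mathrm{const},\gamma)$ gives $c_r$.
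\end{proof}

\begin{definition}
A \emph{trivialisation} of $X$ is a path $\nu$ from $0$ to $\chi(X)$ in $\Omega^\infty\Lambda(X)$. Its \emph{coproduct} is the loop of maps
\[
\Delta_\nu=m_r(\cdot,\nu)\cdot\kappa\cdot m_l(\cdot,\nu)^{-1},
\]
regarded as a map $\Sigma\cR(X)\to\Lambda(X)\wedge\Lambda(X)$.
\end{definition}

For a family we apply these constructions to the diagram $b\mapsto E_b$. A trivialisation is then a path in $\Omega^\infty\Gamma(B;\Lambda(E_b))$, and $\Delta_\nu$ is a map of parametrized spectra on $B$.

\begin{proposition}\label{prop:formal}
Let $\nu,\nu'$ be trivialisations of a family, and let $\delta=\nu'\cdot\nu^{-1}$. Then $\Delta_{\nu'}-\Delta_\nu\simeq m_r(\cdot,\delta)-m_l(\cdot,\delta)$.
\end{proposition}

\begin{proof}
Substituting $\nu'\simeq\delta\cdot\nu$ gives $\Delta_{\nu'}\simeq m_r(\cdot,\delta)\cdot\Delta_\nu\cdot m_l(\cdot,\delta)^{-1}$. The fundamental group of a space of maps between parametrized spectra is abelian.
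\end{proof}

\section{Spectral Goresky--Hingston coproduct in families}\label{sec:coproduct}

\subsection{Dominations}\label{sec:dom}
Let $E\to B$ be a family, with $B$ compact for now.

\begin{definition}
A \emph{domination} of $E$ consists of an open set $N\subset\R^L\times B$, a compact set $K\subset N$, maps $j\colon E\to K$ and $\rho\colon N\to E$ over $B$, and a fibre homotopy $h$ from $\id_E$ to $\rho j$. It is \emph{strict} if the path $h(y)$ is constant whenever $\rho j(y)=y$.
\end{definition}

A domination gives a diagram of unital pairings indexed by $B$, as follows. Let
\[
d=\Sigma^{-L}\bS_E[N,N\setminus K],
\]
formed using $\rho$. Since $p$ is a fibration, the pullback of $d$ to $E\times_BE$ is represented by $(N,N\setminus K)\times_BE$. For $x\in N$ near $j(y)$, let
\[
\omega(y,x)=h(y)\cdot\rho[j(y),x],
\]
a path from $y$ to $\rho(x)$. Put $\eps=\langle x-j(y),\omega(y,x)\rangle$. This is a map over $E\times_BE$ to the suspension spectrum of the space of paths in the fibres.

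Choose a closed ball $D\subset\R^L$ about $0$ with $K\subset D\times B$. Let $\eta$ be the collapse map
\[
\bS_B\simeq\Sigma^{-L}\bS_B[(\R^L,\R^L\setminus D)\times B]\to\Sigma^{-L}\bS_B[\R^L\times B,(\R^L\times B)\setminus K]\simeq\Sigma^{-L}\bS_B[N,N\setminus K].
\]
The degree forgets the path $\omega$, so $\deg(\eta)$ is represented by $(x,y)\mapsto x-j(y)$. The homotopy $x-s\,j(y)$ makes $\eta$ a unit. By Lemma~\ref{lem:universal},
\begin{equation}\label{eq:index}
\chi(E_b)\simeq\ind(\eta)=\bigl\langle x-j\rho(x),\ \omega(\rho(x),x)\bigr\rangle\circ\eta.
\end{equation}

If the domination is strict, the loop in \eqref{eq:index} is constant on the incidence locus. The standard nullhomotopy is then a trivialisation.

Embedding data give a strict domination, with $K=E$, $j$ the inclusion, $\rho=r$ and $h$ constant. In this case we write $\theta=r[y,x]$ for $\omega$, and $\nu_E$ for the trivialisation.

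\subsection{Choices}\label{sec:choices}
Shrinking $N$ gives an equivalence of unital pairings, by excision. So does \emph{stabilising}, which replaces $(N,N\setminus E)$ by its product with $(\R,\R\setminus0)$. Both operations are compatible with all our formulas and with standard nullhomotopies.

Up to these operations, any two choices $(j,r)$ and $(j',r')$ are joined by embedding data over $B\times[0,1]$. First move $(j,0)$ to $(j,j')$ through $(j,sj')$, using the retraction $r\circ\mathrm{pr}_1$. Then deform this retraction to $r'\circ\mathrm{pr}_2$ through
\[
(x,x')\mapsto r\bigl((1-s)\,jr(x)+s\,jr'(x')\bigr).
\]
Finally move $(j,j')$ to $(0,j')$. Hence $\nu_E$ does not depend on the choices.

If $B$ is not compact, replace it by the mapping telescope of an exhaustion by compact subpolyhedra. By the preceding paragraph, the telescope has an exhaustion carrying embedding data which are compatible up to shrinking and stabilising. Our constructions are natural for these operations and for restriction of the base, so they pass to the limit. We therefore write all formulas with one choice of embedding data.

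\subsection{Coproduct}
The spectrum $C(E_b;\bL\wedge d)$ is represented by pairs $(x,\gamma)$ with $x\in N$ and $\gamma(0)=r(x)$, relative to those with $x\notin E$. For a smooth bundle, $\cdot\cap\eta$ is the Atiyah duality equivalence from $\cR(E_b)$ to this spectrum, which is $\LL E_b^{-TE_b}/\partial\LL E_b^{-TE_b}$.

\begin{definition}\label{def:cop}
The \emph{coproduct} of the family $E$ is
\[
\Delta^E=\Bigl\langle x-\gamma(t),\ \bigl(\gamma|_{[0,t]}\,\theta,\ \bar\theta\,\gamma|_{[t,1]}\bigr)\Bigr\rangle\circ(\cdot\cap\eta),\qquad\theta=r[\gamma(t),x],
\]
with suspension coordinate $t$. On the incidence locus, the first loop is constant at $t=0$ and the second at $t=1$. The two ends are trivialised by the standard nullhomotopies.
\end{definition}

For a closed manifold this is the formula of \cite[Section 3.2]{KP}. For a manifold $M$ with corners, apply \cite[Section 3.4]{KP} to the collared manifold $M^{ext}$, with a flow $\phi_1$ that pushes it onto $M$. Deform $\phi_1$ to the retraction onto $M$, and apply that retraction to all loops. The result is Definition~\ref{def:cop}, with the standard nullhomotopy in place of their map that crushes small loops. The collapse maps which define $f_!$ in \cite[Section 10]{KP} preserve $\eta$, so their $f_!$ is the equivalence $\cR(f)$ used here.

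\begin{proposition}\label{prop:geometric}
$\Delta^E\simeq\Delta_{\nu_E}$.
\end{proposition}

\begin{proof}
The formula in Definition~\ref{def:cop} is the homotopy $\kappa_t$ for the pairing given by the embedding data. At $t=0$ it is
\[
c_r\circ\bigl(\id_\bL\wedge\langle x-r(x),\theta\rangle\bigr)\circ(\cdot\cap\eta).
\]
It is trivialised by contracting $\theta$ in the first loop. Deforming the second loop at the same time does not change this trivialisation up to homotopy. So the trivialisation is induced by the standard nullhomotopy of $\langle x-r(x),\theta\rangle\colon d\to\overline\bL$. By naturality of the cap product, it is $m_r(\cdot,\nu_E)$. In the same way, the trivialisation at $t=1$ is $m_l(\cdot,\nu_E)$.
\end{proof}

\section{Coproduct defect}\label{sec:defect}

\begin{definition}
For a fibre homotopy equivalence $f\colon E\to E'$, put $RT(f)=\nu_{E'}\cdot(f_*\nu_E)^{-1}$.
\end{definition}

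Clearly $RT(f'f)=RT(f')+f'_*RT(f)$. We now show that $RT$ is a fixed-point invariant.

Let $i\colon E\subset E'$ be an inclusion of families. Let $F_s\colon E'\to E'$ be a fibrewise strong deformation retraction onto $E$, with $F_0=\id$. Choose embedding data $(N,r)$ for $E'$, and put
\[
\xi(x,s)=x-F_s(r(x)),\qquad \ell(x,s)=F_{[0,s]}(r(x))\cdot r[F_s(r(x)),x].
\]
The incidence locus consists of the fixed points of $F$. On it, the loop $\ell$ is constant for $s=0$ and for $s=1$. Using $s$ as suspension coordinate, we obtain
\begin{equation}\label{eq:fixed}
\begin{gathered}
T(F)=\langle\xi,\ell\rangle\circ\eta,\\
\Xi_r=\bigl\langle\xi,(\ell,\bar\ell\gamma)\bigr\rangle\circ(\cdot\cap\eta),\qquad
\Xi_l=\bigl\langle\xi,(\gamma\ell,\bar\ell)\bigr\rangle\circ(\cdot\cap\eta).
\end{gathered}
\end{equation}
These are the fibrewise forms of the trace and the operations of \cite[Sections 8.2 and 8.3]{KP}. The trace there is written on the complement of $E$. This makes no difference, because the loops over $E$ are constant.

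\begin{proposition}\label{prop:fixed}
$T(F)=RT(i)$.
\end{proposition}

\begin{proof}
The data $K=E'$, $j=F_s$, $\rho=r$, $h=F_{[0,s]}$ form a domination of $E'\times[0,1]$ over $B\times[0,1]$. By \eqref{eq:index}, its index is $\langle\xi,\ell\rangle\circ\eta$. By Lemma~\ref{lem:universal}, this path is identified with the constant path at $\chi(E'_b)$. The domination is strict at both ends, and at $s=0$ it gives $\nu_{E'}$. So $T(F)=\nu_{E'}\cdot\nu_1^{-1}$, where $\nu_1$ is the trivialisation at $s=1$. Since $F_1\colon E'\to E$ is inverse to $i$, it remains to show that $(F_1)_*\nu_1\simeq\nu_E$.

Compute $\nu_E$ with the embedding data $(N,F_1r)$. The map of pairs $(N,N\setminus E')\to(N,N\setminus E)$ lies over $F_1$ and preserves $\eta$. Over $E\times_BE$, the two pairings become
\[
\bigl\langle x-F_1(y),\ F_1F_{[0,1]}(y)\cdot F_1r[F_1(y),x]\bigr\rangle
\quad\text{and}\quad
\bigl\langle x-F_1(y),\ F_1r[F_1(y),x]\bigr\rangle.
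\]
They differ by the loops $F_1F_{[0,1]}(y)$. These form a section of a fibration over $E'$, namely the pullback along $F_1$ of the fibrewise loop space of $E$. Over the deformation retract $E$, this section consists of constant loops. So it is homotopic to the section by constant loops, relative to $E$.

This homotopy completes a morphism of unital pairings over $F_1$. The incidence locus of the index is $E$, where the homotopy is stationary. Hence the morphism is compatible with the standard nullhomotopies, and Lemma~\ref{lem:universal} gives $(F_1)_*\nu_1\simeq\nu_E$.
\end{proof}

Suppose that all fixed points of $F$ have constant loops. Then $T(F)$ has a standard nullhomotopy, so $RT(i)=0$. This applies to the zero section of a disc bundle, and to the inclusion of $E'$ in the mapping cylinder of a map $f\colon E\to E'$.

For a general fibre homotopy equivalence $f$, it follows that $RT(f)=T(F)$, where $F$ deforms the mapping cylinder onto $E$. We define $\Xi_r$ and $\Xi_l$ for $f$ by \eqref{eq:fixed} for this $F$, precomposed with $f_!$.

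When $B$ is a point, the class $[T]$ of \cite[Section 10]{KP} is defined by replacing $f$ with an inclusion of normal disc bundles. By additivity and the vanishing just noted,
\begin{equation}\label{eq:T}
[T]=RT(f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
The map $\langle\xi,\ell\rangle\colon\Sigma d\to\overline\bL$ is a map of parametrized spectra on the mapping cylinder, since $\ell$ is based at $r(x)$. By \eqref{eq:fixed}, naturality of the cap product and Proposition~\ref{prop:fixed},
\[
\Xi_r\simeq m_r(f_!(\cdot),RT(f)),\qquad\Xi_l\simeq m_l(f_!(\cdot),RT(f)).
\]
Lemma~\ref{lem:products} turns these into the last two homotopies of the theorem.

The formal coproduct is natural for equivalences. So Proposition~\ref{prop:geometric} gives $(f\wedge f)\circ\Delta^E\simeq\Delta_{f_*\nu_E}\circ f_!$ and $\Delta^{E'}\simeq\Delta_{\nu_{E'}}$. Proposition~\ref{prop:formal} now gives the first homotopy.
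\end{proof}

\section{Traces and torsion}\label{sec:torsion}

We show that the fixed-point trivialisation $\nu_E$ is the trace of Waldhausen's trivialisation. Both will be compared with a third, which comes from the vanishing \eqref{eq:poset}.

\subsection{Higher Whitehead torsion}\label{sec:wald}
A proper PL map, or a map of finite simplicial sets, is \emph{simple} if its point inverses are contractible. Simple maps are homotopy equivalences.

Let $\bK$ be the category of finite ordered simplicial complexes, viewed as simplicial sets. For $Y\in\bK$, let $R_f(Y)$ be the category of finite simplicial sets containing $Y$ as a retract. Let $G(Y)$ be its $K$-theory spectrum, with the simple maps as weak equivalences. We use two results of Waldhausen \cite[Sections 3.2 and 3.3]{Wald}.

\begin{enumerate}[(W1)]
\item The functor $G$ is excisive. Hence $G(Y)$ is the colimit of its values on the simplices of $Y$, and $G$ is left Kan extended from the full subcategory of simplices.
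\item The map $G(Y)\to A(Y)$ factors naturally through the assembly map $\bS[Y]\wedge A(*)\to A(Y)$. The source of assembly is modelled by the realisation of $G(Y^{\Delta^\bullet})$.
\end{enumerate}

The spectrum $\Wh(Y)$ is the cofibre of assembly. Since $\Lambda(*)=0$, Lemma~\ref{lem:local} shows that the Dennis trace $A(Y)\to\THH(Y)\to\Lambda(Y)$ extends uniquely to a natural map $\tr\colon\Wh(Y)\to\Lambda(Y)$.

The object $Y\sqcup Y$ of $R_f(Y)$ gives a point of $\Omega^\infty G(Y)$, natural for simple maps. It lifts the homotopy invariant Euler characteristic $\chi_A(Y)$. By (W2), it gives a path $w(Y)$ from $0$ to $\chi_A(Y)$ in $\Omega^\infty\Wh(Y)$, again natural for simple maps.

Now let $p\colon E\to B$ be a PL family. Triangulate $p$, and let $p\colon Q\to P$ be the induced map of face posets. Using compatible barycentric subdivisions, identify $E$ with $|Q|$ and $B$ with $|P|$. For $\sigma\in P$, put
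\[
Q_\sigma=p^{-1}(\sigma),\qquad Q_{\geq\sigma}=p^{-1}(P_{\geq\sigma}),\qquad V_\sigma=|P_{\geq\sigma}|.
\]
Let $Y_\sigma\in\bK$ be the nerve of $Q_\sigma$. The cones $V_\sigma$ are compact and contractible, and $B$ is their homotopy colimit.

For $q\in Q_{\geq\sigma}$, let $q|_\sigma$ be the face of $q$ spanned by the vertices over $\sigma$. This defines maps $Y_\tau\to Y_\sigma$ for $\sigma\leq\tau$. They are simple because $p$ is a fibration (\cite{Hatcher}, \cite[Section 2.7]{WJR}).

\begin{lemma}\label{lem:simple}
The map $g_\sigma\colon E|_{V_\sigma}\to V_\sigma\times|Y_\sigma|$ induced by $q\mapsto(p(q),q|_\sigma)$ is simple.
\end{lemma}

\begin{proof}
Write $g\colon Q_{\geq\sigma}\to P_{\geq\sigma}\times Q_\sigma$ for the map of posets. Its fibres are contractible, since their nerves are point inverses of the maps $Y_\tau\to Y_\sigma$.

Suppose that $(\tau',y')\leq g(q)$. There is a largest face of $q$ whose image is at most $(\tau',y')$. It is spanned by $y'$ and the vertices of $q$ over $\tau'\setminus\sigma$, and its image is exactly $(\tau',y')$.

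The preimage under $|g|$ of an interior point of a simplex $a_0<\dots<a_k$ is
\[
\bigl\{(z_0,\dots,z_k):z_i\in|g^{-1}(a_i)|,\ \max z_i\leq\min z_{i+1}\bigr\},
\]
where $\max$ and $\min$ refer to the chain carrying a point. Forgetting $z_0$ maps this to the corresponding space for $a_1<\dots<a_k$. By the previous paragraph, the point inverses are nerves of posets with a largest element, so this map is simple. By induction, the preimage is equivalent to the contractible space $|g^{-1}(a_k)|$.
\end{proof}

The maps $g_\sigma$ identify $\Gamma(B;\Wh(E_b))$ with $\lim_\sigma\Wh(Y_\sigma)$. So the paths $w(Y_\sigma)$ assemble to a path $w_E$ from $0$ to $\chi_A(E_b)$.

\begin{definition}
The \emph{higher Whitehead torsion} of a fibre homotopy equivalence $f\colon E\to E'$ of PL families is $\tau(f)=w_{E'}\cdot(f_*w_E)^{-1}$.
\end{definition}

This is the torsion of the stable parametrized $h$-cobordism theorem, as we now recall. The equivalence
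\begin{equation}\label{eq:WJR}
\cH^{PL}(M)\simeq\Omega^{\infty+1}\Wh(M)
\end{equation}
of \cite[Sections 1.1--1.3]{WJR} first regards a bundle of $h$-cobordisms as a family of polyhedra containing $M$, up to simple maps. The remaining step is natural under cobase change. It sends an inclusion $X\subset Y$ of finite complexes which is a homotopy equivalence to the point in the fibre of assembly given by $Y$, viewed as an acyclic retractive space over $X$ \cite[Sections 3.1 and 3.3]{Wald}.

The simple maps $g_\sigma$ identify a family of pairs with its diagram $X_\sigma\subset Y_\sigma$. Pushed forward to $Y_\sigma$, the retractive space becomes $Y_\sigma\cup_{X_\sigma}Y_\sigma$. This is the cofibre of $X_\sigma\sqcup Y_\sigma\to Y_\sigma\sqcup Y_\sigma$ in $R_f(Y_\sigma)$. By additivity, its class is the difference of the paths $w(Y_\sigma)$ and $w(X_\sigma)$. So \eqref{eq:WJR} sends a bundle $W$ of $h$-cobordisms to $\tau(M\times B\to W)$. We use this to fix the sign of \eqref{eq:WJR}.

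\subsection{The combinatorial trivialisation}
For $Y\in\bK$, let $J_Y$ be the poset of simplices of $Y$ under \emph{reverse} inclusion. The localisation $J_Y\to|Y|$ is cofinal. So is the functor induced by a simple map, because preimages of closed simplices are contractible.

By \eqref{eq:poset}, there is a unique path from $0$ to $\chi(J_Y)$ in $\Omega^\infty\Lambda(J_Y)$. By Lemma~\ref{lem:universal}, its image is a trivialisation $\nu^c(Y)$ of $|Y|$, natural for simple maps.

\begin{lemma}\label{lem:comb}
$\tr w(Y)\simeq\nu^c(Y)$, naturally for simple maps.
\end{lemma}

\begin{proof}
For $Y'\in R_f(Y)$ and a closed simplex $q$ of $Y$, let $Y'|_q$ be the preimage of $q$ under the retraction. Define
\[
\Phi_Y\colon R_f(Y)\to\PSh(J_Y)^\omega,\qquad\Phi_Y(Y')(q)=\bS[Y'|_q,q].
\]
This functor preserves pushouts along cofibrations. It inverts simple maps, since these remain simple over each $q$.

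A simplicial set over a complex is the homotopy colimit of its restrictions to the closed simplices. This has two consequences. First, $\Phi$ takes pushforward along any map in $\bK$ to left Kan extension. Second, the left Kan extension of $\Phi_Y(Y')$ along $J_Y\to|Y|$ is the fibrewise suspension spectrum of $Y'$.

So the map $G(Y)\to A(Y)\to\Lambda(Y)$ factors, naturally on $\bK$, as
\[
G(Y)\to K(\PSh(J_Y)^\omega)\to\Lambda(J_Y)=0\to\Lambda(Y).
\]
This gives one natural nullhomotopy, and (W2) gives another. They agree by (W1) and Lemma~\ref{lem:local}, since $\Lambda$ vanishes on simplices.

Evaluate both on $Y\sqcup Y$. The second gives $\tr w(Y)$. Since $\Phi_Y(Y\sqcup Y)$ is the constant presheaf $\bS$, the first gives $\nu^c(Y)$, by Lemma~\ref{lem:universal}(b).
\end{proof}

\subsection{Comparison with fixed points}

\begin{proposition}\label{prop:compare}
For a triangulated PL family $E$, the trivialisation $\nu_E$ is homotopic to the one given by $\sigma\mapsto\nu^c(Y_\sigma)$.
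\end{proposition}

\begin{proof}
Choose embedding data for $E$. Fix $\sigma$, and write $V=V_\sigma$ and $J=J_{Y_\sigma}$. Let $\pi\colon E|_V\to|Y_\sigma|$ be the second component of $g_\sigma$. For $q\in J$, let $U_q$ be the preimage under $\pi$ of the open star of $q$, and let $C_q$ be the preimage of the closed simplex $q$. Thus $U_q$ is covariant in $q\in J$, and $C_q$ is contravariant.

Let $\sS\subset J$ be a sieve, that is, a subset closed downwards. Put $U=\bigcup_{q\in\sS}U_q$. We will construct pairings on $U$ and on $\sS$, and a morphism between them.

\smallskip
\emph{Step 1: the pieces.} Let $Z\subset|Y_\sigma|$ be a locally closed union of open simplices, and put $C=\pi^{-1}Z$. Let $O\subset\R^L\times V$ be open. The map $O\times_VC\to O\times Z$ is the restriction of $\id_{\R^L}\times g_\sigma$ over $O\times Z$, so it is simple by Lemma~\ref{lem:simple}. Hence
\begin{equation}\label{eq:product}
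C\simeq Z\qquad\text{and}\qquad O\times_VC\simeq O\times C.
\end{equation}
In particular, for $q,q'\in\sS$, the spaces $U_q$ and $C_{q'}\cap U$ are contractible. The intersection $U_q\cap C_{q'}$ is contractible if $q'\leq q$ in $J$, and is empty otherwise.

\smallskip
\emph{Step 2: two pairings.} For an open set $U'\subset E|_V$, write $\bN(U')$ for the pair $(r^{-1}U',r^{-1}U'\setminus E)$. On the space $U$, put
\[
d_U=\Sigma^{-L}\bS_U[\bN(U)].
\]
By \eqref{eq:product}, its pullback to $U\times U$ is represented by $\bN(U)\times_VU$. Let $\eps_U=\langle x-y,\theta\rangle$. Here $\theta=r[y,x]$ is defined on the open set where $[y,x]\subset r^{-1}U$, so it is a path in $U$.

On the poset $\sS$, put
\[
d_\sS(q)=\Sigma^{-L}\bS[\bN(U_q)].
\]
Let $P(q',q)$ be the space of paths in $U_q$ which start in $C_{q'}$. By Step 1, it maps to $\sS(q',q)$ by a weak equivalence. Define $\eps_\sS$ by the same formula as $\eps_U$:
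\[
d_\sS(q)\xleftarrow{\ \simeq\ }\Sigma^{-L}\bS\bigl[\bN(U_q)\times_V(C_{q'}\cap U)\bigr]
\xrightarrow{\langle x-y,\theta\rangle}\bS[P(q',q)]\simeq\bS[\sS(q',q)].
\]
This time $\theta$ is defined on the open set where $[y,x]\subset r^{-1}U_q$. The left arrow is an equivalence by \eqref{eq:product}.

\smallskip
\emph{Step 3: a morphism of pairings.} The contractible subspaces $U_q$ and $C_{q'}\cap U$ define functors $a$ and $b$ from $\sS$ to the $\infty$-groupoid $U$. The spaces used to define $\eps_\sS$ lie over $(C_{q'}\cap U)\times U_q$, and they include into those used to define $\eps_U$. These inclusions give a commutative square, natural in $(q',q)$:
\[
\begin{tikzcd}
d_\sS(q)\arrow[r,"\eps_\sS"]\arrow[d]&\bS[\sS(q',q)]\arrow[d]\\
d_U(aq)\arrow[r,"\eps_U"]&\bS[U(bq',aq)].
\end{tikzcd}
\]
The right arrow comes from a natural map of spaces $\sS(q',q)\to U(bq',aq)$. By the Yoneda lemma, this map is an equivalence $b\simeq a$, under which it becomes the map induced by $a$. So the square is a morphism of pairings over $a$.

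For each point of $r^{-1}U$, the set of $q\in\sS$ with that point in $r^{-1}U_q$ has a least element. Descent for open covers \cite[Theorem A.3.1]{HA} therefore shows that $a\colon\sS\to U$ is a localisation. It also shows that our morphism induces an equivalence
\begin{equation}\label{eq:descent}
T(\sigma,\sS):=\colim_\sS d_\sS\xrightarrow{\ \simeq\ }\Sigma^{-L}\bS[\bN(U)]=C(U;d_U).
\end{equation}

\smallskip
\emph{Step 4: locality.} Let $\cI$ be the poset of all pairs $(\sigma,\sS)$. There is an arrow $(\tau,\sS')\to(\sigma,\sS)$ when $\sigma\leq\tau$ and the map $Y_\tau\to Y_\sigma$ carries $\sS'$ into $\sS$. Along an arrow, each $U_q$ and each $C_q\cap U$ is included in the set attached to the image of $q$. So Steps 2 and 3 are natural on $\cI$.

The index $T(\sigma,\sS)\to\Lambda(U)$ now has two nullhomotopies, both natural on $\cI$.
\begin{enumerate}[(i)]
\item The index of $\eps_U$ is $\langle x-r(x),\theta\rangle$, which has its standard nullhomotopy. We use the contraction \eqref{eq:contract} on the open set where all its segments lie in $r^{-1}U$. This set contains the incidence locus $U$, and it grows with $U$.
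\item By Step 3, the index factors through $\Lambda(\sS)=0$.
\end{enumerate}

Let $\cI_0\subset\cI$ consist of the pairs with $\sS=J_{\leq q}$ for some $q$. For these, $U=U_q$ is contractible, so $\Lambda(U)=0$. We claim that $T$ is left Kan extended from $\cI_0$. Among the objects of $\cI_0$ over $(\sigma,\sS)$, those with first entry $\sigma$ form a copy of $\sS$. This copy is cofinal, since taking images in $Y_\sigma$ is left adjoint to its inclusion. The claim now follows from the definition of $T$ in \eqref{eq:descent}. By Lemma~\ref{lem:local}, the nullhomotopies (i) and (ii) agree, naturally on $\cI$.

Finally take $\sS=J$, so that $U=E|_V$. As $V$ is contractible, $(d_U,\eps_U)$ is the pairing of Section~\ref{sec:dom} for the family $E|_V$. Its unit $\eta$ is natural in $\sigma$. It is also a unit for $\eps_\sS$, by \eqref{eq:descent} and because $a$ is a localisation. Evaluate the two nullhomotopies on $\eta$, and apply Lemma~\ref{lem:universal}. Then (i) gives the restriction of $\nu_E$ to $V_\sigma$, and (ii) gives $\nu^c(Y_\sigma)$. Taking the limit over $\sigma$ proves the proposition.
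\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Lemma~\ref{lem:comb} and Proposition~\ref{prop:compare} give $\nu_E\simeq\tr w_E$ and $\nu_{E'}\simeq\tr w_{E'}$. These are homotopies of paths ending at the Euler characteristic. By Lemma~\ref{lem:universal}, the identification of that endpoint with $\tr\chi_A$ is natural for all equivalences, in particular for $f$. Hence
\[
RT(f)=\nu_{E'}\cdot(f_*\nu_E)^{-1}=\tr\bigl(w_{E'}\cdot(f_*w_E)^{-1}\bigr)=\tr\tau(f).\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:defect} and~\ref{thm:trace}. Corollary~\ref{cor:point} follows from \eqref{eq:T}.

\begin{proof}[Proof of Corollary~\ref{cor:square}]
The space $\cH^{PL}(M)$ has countable homotopy groups. So it is weakly equivalent to a telescope $B$ of compact polyhedra, each carrying a PL bundle of $h$-cobordisms on some $M\times[0,1]^k$. A stabilisation $W\mapsto W\times[0,1]$ is realised by the PL family $s\mapsto W\times[0,s]$. Using these families on the cylinders of the telescope, we obtain an inclusion of PL families over $B$. The smaller family has a simple projection to $M\times B$.

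The fixed-point invariant \eqref{eq:fixed} of this inclusion defines $RT\colon\cH^{PL}(M)\to\Omega^{\infty+1}\Lambda(M)$. By Theorem~\ref{thm:trace} and Section~\ref{sec:wald}, it is homotopic to the composite of \eqref{eq:WJR} with $\tr$. Precomposing with the triangulation map $\cH(M)\to\cH^{PL}(M)$ gives $RT$ on $\cH(M)$. On smooth bundles it is still given by \eqref{eq:fixed}, which uses only the underlying topology.

By \cite[Section 1.3]{WJR}, the smooth fibre sequence maps to the PL one. So, with the corresponding sign for the connecting map, the composite
\[
\Omega^{\infty+1}A(M)\to\cH(M)\to\cH^{PL}(M)\simeq\Omega^{\infty+1}\Wh(M)
\]
is induced by the projection $A(M)\to\Wh(M)$. This proves that the square commutes. Theorem~\ref{thm:trace} does not require the smaller family to be trivial, so the same argument applies when $M$ varies in a bundle.
\end{proof}

\begin{remark}\label{rem:correction}
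In \cite[Theorems 2 and 4, Conjecture 1.9]{KP}, the product $\mu_r$ is taken with the image $\overline T_{diag}$ of $T$ under $\gamma\mapsto(\bar\gamma,\gamma)$. Their formula for $\Xi_r$, like \eqref{eq:fixed}, involves $T_{diag}$ instead. The difference matters. Both coproducts vanish on the fundamental class, so the printed formula would force $T_{diag}=\overline T_{diag}$.

Take an $h$-cobordism with fundamental group $\langle t\mid t^5\rangle$ and torsion $u=t+t^4-1$. Then $u^{-1}=t^2+t^3-1$. By Corollary~\ref{cor:point}, the image of $[T]$ in $HH_1(\bZ[\bZ/5])$ modulo constant loops is, up to sign,
\[
u^{-1}du=(-2t-t^2+t^3+2t^4)\,dt/t.
\]
The components of $T_{diag}$ and $\overline T_{diag}$ in the free homotopy class $(t,t^{-1})$ record the coefficients of $t$ and of $t^4$ respectively. These differ modulo $5$.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

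Since the target of $f$ is trivial, $RT(f)$ is a map $\Sigma\bS[B]\to\Lambda(M)$. Up to the equivalence $f_!$, the defect is its composite with
\[
m_r-m_l\colon\cR(M)\wedge\Lambda(M)\to\Lambda(M)\wedge\Lambda(M).
\]
By Corollary~\ref{cor:square}, the trace of any class in $\pi_{i+1}A(M)$ is $RT$ of a smooth bundle of $h$-cobordisms over $S^i$, on some $M\times[0,1]^k$. The retraction of this bundle to $M\times S^i$ has the opposite invariant.

\begin{proof}[Proof of (i)]
If $RT(f)=0$, then $f$ respects the coproduct by Theorem~\ref{thm:defect}. For the converse, choose a homomorphism $H_1(M;\bZ)\to\bZ$ which is positive on the orbits, and call its value on a loop the \emph{weight}. Split $\Lambda(M)=\bigvee_n\Lambda_n$ by weight. For $n\neq0$, the summand $\Lambda_n$ is the suspension spectrum of the space of loops of weight $n$, so it has an augmentation to $\bS$. As $B$ is compact, $RT(f)$ factors through the summands with $|n|\leq n_0$, for some $n_0$.

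An iterate of the given loop of self-maps is a section of $\LL M\to M$ of weight $c>2n_0$. Let $a\in\pi_0\cR(M)$ be its class. Then $m_l(a,\cdot)$ sends $\Lambda_n$ to $\Lambda_{n+c}\wedge\Lambda_{-n}$, and $m_r(a,\cdot)$ sends it to $\Lambda_n\wedge\Lambda_{c-n}$.

On the first smash factor, apply the augmentation in weights greater than $n_0$, and zero in the other weights. This kills $m_r(a,RT(f))$, and takes $m_l(a,RT(f))$ to the image of $RT(f)$ under reversal of loops. So if the defect is null, then $RT(f)=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $n=\dim M$. The contractible loops form a component of $\LL M$ equivalent to $M$. Every other component is equivalent to a circle, since centralisers of non-trivial elements of $\pi_1M$ are infinite cyclic. So $\Lambda(M)$ has cells in dimensions $0$ and $1$. By Atiyah duality, $\Gamma(M;\overline\bL)$ has cells in dimensions $-n$ and $1-n$.

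Split $\cR(M)=\Gamma(M;\bS)\vee\Gamma(M;\overline\bL)$. On the first summand $m_r=m_l$, because $c_r$ and $c_l$ agree when $\gamma$ is constant. The spectrum $\Gamma(M;\overline\bL)\wedge\Lambda(M)$ has cells only in dimensions at most $2-n<0$. So every map from it to the connective spectrum $\Lambda(M)\wedge\Lambda(M)$ is null. Hence $m_r\simeq m_l$, and every $f$ respects the coproduct.

It remains to find a class in $\pi_2A(M)$ with non-zero trace in $\pi_2\Lambda(M)$. Let $R=\bS[t^{\pm1}]$ be the spherical group ring of $\bZ$, and let $\eta_H\in\pi_1\bS$ be the Hopf class. The class $1+\eta_Ht\in\pi_1GL_1(R)$ gives a map
\[
S^2\to\Sigma GL_1(R)\to BGL_1(R),
\]
and hence a class in $\pi_2A(S^1)$.

On $\Sigma GL_1(R)$, the Dennis trace sends $u$ to the $1$-simplex $u^{-1}\wedge u$ of the cyclic bar construction \cite{BHM}. For our class, this is $\eta_H(1\wedge t-t\wedge1)\in\pi_1(R\wedge R)$. The component of $t$ in the cyclic bar construction of $\bZ$ is $B\bZ$. It has one vertex, and its edge $(t^{1-b},t^b)$ has degree $b$. So the trace projects to $\eta_H\neq0$ in $\pi_2\Sigma^\infty B\bZ$.

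Now push forward along a primitive closed geodesic $S^1\to M$. This maps the component of $t$ by an equivalence to a non-trivial component of $\LL M$, and no other component of $\LL S^1$ maps there. So the trace remains non-zero in $\pi_2\Lambda(M)$.
\end{proof}

\begin{proof}[Proof of (iii)]
The group structure gives $\LL S^3=S^3\times\Omega S^3$. We have $H_*(\Omega S^3;\bQ)=\bQ[u]$, with $u$ primitive of degree $2$. Goodwillie's theorem \cite{Goodwillie} identifies the reduced part of $\pi_*A(S^3)\otimes\bQ$ with the reduced cyclic homology $HC_{*-1}(\bQ[u])$, and the trace with Connes' operator. That operator sends $u^{j+1}$ to $(j+1)u^jdu$, which generates $H_{2j+3}(\LL S^3;\bQ)$. So there is a smooth bundle over $S^{2j+2}$ for which the Hurewicz image of $RT(f)$ is a non-zero multiple of $[S^3]\times u^j$.

Translating a generator $S^2\to\Omega S^3$ around the group gives a class $a\in\pi_2\cR(S^3)$. In the product coordinates,
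\[
c_l(g,\gamma,\omega)=((g,\gamma\omega),(g,\bar\omega)),\qquad c_r(g,\gamma,\omega)=((g,\omega),(g,\bar\omega\gamma)).
\]
Write $u_1,u_2$ for the generators in the two factors. Reversal sends $u$ to $-u$. So the coefficient of $[S^3]\otimes1$ in $(m_r-m_l)(a,[S^3]\times u^j)$ is
\[
(u_1-u_2)^ju_2-u_1(u_1-u_2)^j=-(u_1-u_2)^{j+1}.
\]
Passing to $\Lambda\wedge\Lambda$ deletes only the monomials $u_1^{j+1}$ and $u_2^{j+1}$. For $j\geq1$, what remains is non-zero.
\end{proof}

\end{document}
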